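\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\etop}{\chi_{\mathrm{top}}}
\newcommand{\eorb}{\chi_{\mathrm{orb}}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{tr}

\title{Surfaces with $p_g=q=2$ whose Albanese map\\ contracts a curve or has degree $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a surjective Albanese map of a minimal surface of general type with $p_g=q=2$ and $K^2=8$ is either finite or of degree $2$. So the surfaces classified by Polizzi, Rito and Roulleau are the only ones, of any Albanese degree, on which this map contracts a curve. We also determine all surfaces with $p_g=q=2$, $K^2=7$ and Albanese degree $2$. This finishes the classification in degree $2$ for every value of $K^2$.
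\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Minimal surfaces of general type with $\chi(\OO_S)=1$ are classified when $p_g=q\geq 3$, but not when $p_g=q=2$. In the latter case $4\le K^2\le 9$. The value $K^2=4$ is treated in \cite{CMP14}, and the values $5$ and $6$ in \cite{DJZ23}; see \cite{PePol13} for $K^2=6$ and Albanese map of degree $2$.

For $K^2=7$, Rito \cite{Ri18} found surfaces with Albanese degree $2$. Penegini and Pignatelli \cite{PePi22} showed that they fill three open subsets of the moduli space, which leaves open the existence of further components. For $K^2=8$, Polizzi, Rito and Roulleau \cite{PRR20} proved that a surface of Albanese degree $2$ is of one of two types. Those of \emph{type I} are the product-quotient surfaces of \cite{Pe11} whose branch curve has a sextuple point. Those of \emph{type II} are two rigid surfaces, not uniformized by the bidisk, whose branch curve has two quadruple points. In both cases the Albanese map contracts a curve. One is led to ask:

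\smallskip
\emph{What becomes of this classification without the assumption on the degree, or without the assumption on $K^2$?}
\smallskip

We answer the second question completely, and the first one for all non-finite Albanese maps. The statement below collects Propositions \ref{prop:elliptic}, \ref{prop:nonelliptic}, \ref{prop:values}, \ref{prop:construction} and Theorem \ref{thm:seven}.

\begin{main}
Let $S$ be a minimal surface of general type with $p_g=q=2$ whose Albanese map $\alpha\colon S\to A$ is surjective, of degree $d$.
\begin{itemize}
\item[$\boldsymbol{(A)}$] If $K_S^2=8$ and $\alpha$ is not finite, then $d=2$. Hence $S$ is of type $I$ or of type $II$.
\item[$\boldsymbol{(B)}$] If $d=2$, then $K_S^2\in\{4,6,7,8\}$. Moreover $K_S^2=7$ if and only if $A$ and the branch curve $D$ arise as follows. Take elliptic curves
\[
E_i\colon\ v_i^2=u_i(u_i^2+\lambda_iu_i+1),\qquad \lambda_i\neq\pm2,\quad i=1,2.
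\]
Then $A$ is the quotient of $E_1\times E_2$ by the translation of order $2$ that induces $(u_1,u_2)\mapsto(1/u_1,1/u_2)$, and $D$ is the image of $\{u_2=0\}\cup\{u_2=u_1^2\}$. All pairs $(\lambda_1,\lambda_2)$ and all sixteen square roots of $\OO_A(D)$ occur.
\end{itemize}
\end{main}

The theorem has the following consequences, proved in Section \ref{sec:final}.
\begin{itemize}
\item Surfaces with $p_g=q=2$ and Albanese degree $2$ are classified for all $K^2$. For $K^2=7$ there are no components besides those of \cite{PePi22}.
\item More generally, surfaces with $p_g=q=2$ whose Albanese map is generically a Galois cover are classified.
\item \emph{Every} minimal surface of general type with $p_g=q=2$ and $K^2=8$ has Stein universal cover.
\end{itemize}
Part $\boldsymbol{(A)}$ fails for $K^2=7$, because the triple covers of \cite{PiPol17} contract an elliptic curve. Finite Albanese maps with $K^2=8$ exist \cite{Pe11}, and we do not classify them.

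Here is the plan. In Section \ref{sec:albanese} we study the monodromy of $\alpha$ and count the zeros of a general $1$-form. The count splits the proof of $\boldsymbol{(A)}$ into two cases.

Section \ref{sec:elliptic} treats the case where all branch curves are elliptic, and Section \ref{sec:nonelliptic} the other one. There we bound $d$ by the Hodge index theorem on a fibre product, an idea due to Kulikov \cite{Ku99}. The self-intersection of the diagonal on such a fibre product was recently estimated by Du and Ling \cite{DL26}, also by residual intersection and with the aim of proving a Severi type inequality. We make a direct computation and do not use their results.

Section \ref{sec:double} proves $\boldsymbol{(B)}$. The point is that the branch curve is invariant under a foliation of $A$, which we integrate explicitly.

\bigskip
\noindent\textbf{Notation and conventions.} The ground field is $\CC$, and $S,A,\alpha,d$ are as in the Main Theorem. We write $K=K_S$, and $\equiv$ for numerical equivalence. The Stein factorization of $\alpha$ is $S\xrightarrow{c}X\xrightarrow{\alpha_X}A$, so $c$ is the minimal resolution of $X$. The ramification divisor of $\alpha$ is $R\in|K|$. A \emph{ramification curve} is a component $C$ of $R$ not contracted by $\alpha$, and $e_C$ is its ramification index. The branch divisor $D=\alpha_*R$ is the discriminant of the flat map $\alpha_X$, so it is $2$-divisible in $\Pic(A)$. We identify $\Pic^0(S)$ with $\Pic^0(A)$. On normal surfaces we use Mumford's intersection numbers.

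\section{The structure of the Albanese map}\label{sec:albanese}

\subsection{Monodromy}

\begin{lemma}\label{lem:connected}
The surface $S$ has no fibration over a curve of genus at least $2$. For every elliptic curve $B\subset A$, the set $\alpha^{-1}(B)$ is connected.
\end{lemma}
\begin{proof}
Since $\alpha$ is surjective, a morphism from $S$ onto a curve of positive genus factors through $\alpha$. This gives the first claim. For the second, apply it to the Stein factorization of $S\to A\to A/B_0$, where $B_0$ is the subgroup parallel to $B$.
\end{proof}

Set $V^1=\{P\in\Pic^0(S)\mid h^1(K+P)>0\}$. The next result is a routine application of generic vanishing.

\begin{proposition}\label{prop:monodromy}
If $V^1$ is infinite, then $S$ is isogenous to a product and $\alpha$ is finite. If $V^1$ is finite, then the monodromy group of $\alpha$ is doubly transitive.
\end{proposition}
\begin{proof}
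By \cite[\S2]{Be92}, a positive-dimensional component of $V^1$ comes from a fibration $\phi\colon S\to B$ such that either $g(B)\ge2$, or $g(B)=1$ and $\phi$ has at least two multiple fibres. By Lemma \ref{lem:connected} the second case holds. The fibre genus $g$ is at least $3$, because a fibre of genus $2$ cannot be multiple. Let $B'\to B$ be a Galois cover, of degree $n$, whose branching orders are the multiplicities of the fibres. Then $g(B')-1\geq n/2$, and the normalized base change $S'$ is \'etale over $S$. So
\[
n=\chi(\OO_{S'})\geq (g-1)(g(B')-1)\geq n .
\]
Equality forces $S'\to B'$ to be locally trivial \cite[III.18]{BHPV}. Hence $S$ is isogenous to a product, and all fibres of $\phi$ have irreducible support. A curve contracted by $\alpha$ would be a negative curve in one of these fibres, so $\alpha$ is finite.

Now let $V^1$ be finite. Write $\alpha_*\omega_S=\OO_A\oplus\mathcal F$, and recall that $R^i\alpha_*\omega_S=0$ for $i>0$. Then $\chi(\mathcal F)=1$, the group $H^2(\mathcal F\otimes P)$ always vanishes, and $H^1(\mathcal F\otimes P)$ vanishes for all but finitely many $P$. Thus every direct summand of $\mathcal F$ is M-regular. A non-zero M-regular sheaf is continuously globally generated \cite[Proposition 2.13]{PaPo03}, so it has $\chi>0$. Therefore $\mathcal F$ is indecomposable.

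Let $\hat\alpha\colon\hat S\to A$ be a smooth equivariant model of the Galois closure, with group $\mathsf G$, and let $\CC^d$ be the permutation representation. Then $\alpha_*\omega_S=(\hat\alpha_*\omega_{\hat S}\otimes\CC^d)^{\mathsf G}$. So $\CC^d/\CC$ is irreducible, which means that $\mathsf G$ is doubly transitive.
\end{proof}

\subsection{The zeros of a general $1$-form}

\emph{From here to the end of Section \ref{sec:nonelliptic} we assume that $K^2=8$ and that $\alpha$ is not finite.} Then $X$ is singular, the monodromy is doubly transitive, $c_2(S)=4$ and $h^{1,1}(S)=6$. By \cite[Proposition 2.1.1]{Mi84}, the number of disjoint smooth rational curves on $S$ is at most $\frac29(3c_2-K^2)<1$. So there are none, and $K$ is ample.

Let $\Sigma\subset X$ be the finite set of points where $X$ is singular or $d\alpha_X=0$, and let $Z_x$ be the reduced fibre $c^{-1}(x)$. Fix a general $\omega\in H^0(\Omega^1_A)$. For $x\in\Sigma$, let $f$ be the local primitive of $\omega$ vanishing at $\alpha_X(x)$, and let $\mu_x$ be the Poincar\'e--Hopf index of $\alpha^*\omega$ along $Z_x$. It has two standard expressions. If $M_x$ is the Milnor fibre of $f$ on the germ $(X,x)$, then
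\begin{equation}\label{eq:mutop}
\mu_x=\etop(Z_x)-\etop(M_x).
\end{equation}
For the second, let $F'$ be the divisorial part of the zero scheme of $df$ near $Z_x$. Let $\ell_x$ be the length of the zero scheme of $df$, there, as a section of $\Omega^1_S(-F')$. Then
\begin{equation}\label{eq:mualg}
\mu_x=KF'-F'^2+\ell_x .
\end{equation}
If $x$ is singular, write $\mathrm{div}(f)=F+H$ near $Z_x$, where $F$ has support $Z_x$ and $H$ has no compact component. Then $H$ is reduced, $F'=F-Z_x$, and every point of $H\cap Z_x$ contributes to $\ell_x$. In particular $\mu_x\ge1$ for all $x\in\Sigma$.

For a ramification curve $C$, let $\gamma_C$ be the degree of the Gauss map from its normalization to $\PP(T_0A)$. If $\alpha(C)$ is elliptic, then $\gamma_C=0$. Otherwise $C$ has geometric genus at least $2$, and $\gamma_C\geq2$. Outside $c^{-1}(\Sigma)$, the zeros of $\alpha^*\omega$ are $\gamma_C$ general points on each $C$, each of index $e_C-1$. Hence
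\begin{equation}\label{eq:count}
\gamma+\sum_{x\in\Sigma}\mu_x=4,\qquad\text{where }\ \gamma:=\sum_C(e_C-1)\gamma_C .
\end{equation}
Either $\gamma=0$ or $\gamma\ge2$.

\section{Surfaces with $K^2=8$: elliptic branch curves}\label{sec:elliptic}

In this section $\gamma=0$, so every component of $D$ is an elliptic curve.

\begin{lemma}\label{lem:cones}
Let $x\in X$. In suitable linear coordinates centred at $\alpha_X(x)$, the following holds.
\begin{itemize}
\item[$\boldsymbol{(a)}$] If $x$ is singular, then $Z_x$ is smooth of positive genus. Near $Z_x$, the surface $S$ is the total space of a line bundle on $Z_x$, and $\alpha=(t^as_1,\,t^as_2)$. Here $t$ is a fibre coordinate, and $s_1,s_2$ have no common zero and define a map $Z_x\to\PP^1$ of degree $\nu\geq2$. The local degree of $\alpha_X$ at $x$ is $a\nu\le\mu_x$.
\item[$\boldsymbol{(b)}$] If $x$ is smooth, then $\alpha_X=(u^p,v^q)$ for some local coordinates $u,v$.
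\end{itemize}
\end{lemma}
\begin{proof}
Near $\alpha_X(x)$ the branch locus is a union of lines. So the germ $(X,x)$ is quasi-homogeneous, for an effective $\CC^*$-action under which all linear functions have the same weight $a$. The orbit space is an orbifold curve $\Gamma$, with a map of some degree $\nu$ to $\PP^1$, and the local degree is $a\nu$. The Milnor fibre $\{f=1\}$ is an orbifold covering of degree $a$ of the complement of $\nu$ ordinary points of $\Gamma$. For $x\in\Sigma$, formula \eqref{eq:mutop} becomes
\begin{equation}\label{eq:seifert}
\mu_x=\etop(Z_x)+a\nu-a\,\eorb(\Gamma).
\end{equation}

Let $x$ be singular. It has a star-shaped resolution with central curve $\Gamma$, and with one chain of smooth rational curves of self-intersection $\le-2$ for each orbifold point \cite{Pi77}. If $\eorb(\Gamma)>0$, then $x$ is a quotient singularity. This is impossible, as $S$ contains no smooth rational curves.

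Suppose $g(\Gamma)=0$. Then $\etop(Z_x)\geq2$ and $a\nu\ge2$, so $\mu_x\le4$ forces $a\nu=2$ and $\eorb(\Gamma)=0$. Thus the germ is a double cover branched over $l$ lines, with $l=2$ or $l$ odd. But then $\eorb(\Gamma)$ is $2$ or $2-l/2$ respectively, a contradiction.

So $g(\Gamma)\ge1$. The star-shaped resolution is then minimal, hence it has no chains. This gives the local form in $\boldsymbol{(a)}$, and \eqref{eq:seifert} reads $\mu_x=(a-1)(2g(\Gamma)-2)+a\nu$.

Let $x$ be smooth, with homogeneous coordinates $u,v$. As $\alpha_X$ is finite, their weights are $a/p$ and $a/q$ for some integers $p\le q$. The Milnor number of a general linear function is $(p-1)(q-1)$. It is at most $2$ by \eqref{eq:count}, since $X$ has a singular point, whose index is at least $2$. So $p=1$, or $(p,q)=(2,3)$, or $(p,q)=(2,2)$. In the first two cases $u^p$ and $v^q$ span the functions of weight $a$. In the last case we diagonalize a base point free pencil of binary quadrics.
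\end{proof}

\begin{proposition}\label{prop:elliptic}
If $\gamma=0$, then $d=2$.
\end{proposition}
\begin{proof}
Let $x$ be singular and let $C$ be a ramification curve meeting $Z_x$. We claim that
\begin{equation}\label{eq:doublefibre}
\alpha_X^*\,\alpha(C)=2\,c(C).
\end{equation}
By Lemma \ref{lem:cones}, the curve $C$ meets no other non-contracted component of $\Phi=\alpha^*\alpha(C)$.

If $\nu\ge3$ at $x$, then $a=1$ and $x$ is the only singular point, by \eqref{eq:count}. So $0=\Phi C=e_CC^2+Z_xC$, and $e_C$ divides $Z_xC$. Since $e_C\cdot Z_xC\le\nu\le4$, we get $e_C=Z_xC=2$ and $\nu=4$. If $\nu=2$ at $x$, then $e_C=2$ and $\nu=2$ at every singular point. In both cases, at each singular point of $X$ lying on $c(C)$, all branches of $\alpha_X^{-1}(\alpha(C))$ belong to $c(C)$. So $c(C)$ is a connected component of this set, and \eqref{eq:doublefibre} follows from Lemma \ref{lem:connected}. In particular $d$ is even.

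Put $o=\alpha_X(x)$. The map $Z_x\to\PP^1$ has at least three branch points. They give ramification curves $C_1,C_2,C_3$ with distinct images $D_1,D_2,D_3$ through $o$. By \eqref{eq:doublefibre}, every point of $X$ over $o$ lies on all three curves $c(C_i)$, so it is singular by Lemma \ref{lem:cones}$\boldsymbol{(b)}$. Adding the local degrees, we obtain $d\le\sum\mu_y\le4$, the sum being over $y\in\alpha_X^{-1}(o)$.

Suppose $d=4$. Then $\Sigma=\alpha_X^{-1}(o)$. Let $D'\neq D_i$ be a component of $D$ meeting $D_i$ at a point $o'$. By \eqref{eq:doublefibre}, some point over $o'$ lies on two ramification curves, hence in $\Sigma$. So $o'=o$. It follows that $D_1D_2=1$, and that every component of $D$ passes through $o$. Thus \eqref{eq:doublefibre} holds for all ramification curves, and all meridians of $D$ act as double transpositions.

Consider the three ways of splitting the four sheets into two pairs. They define a triple cover $A'\to A$, which is \'etale by what we just proved, and connected by double transitivity. Along $D_i$ the sheets come together in two pairs, so $A'\to A$ has a section over $D_i$. Hence the subgroup $\pi_1(A')$ of the abelian group $\pi_1(A)$ contains $\pi_1(D_1)$ and $\pi_1(D_2)$. These generate $\pi_1(A)$ because $D_1D_2=1$, a contradiction.
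\end{proof}

\section{Surfaces with $K^2=8$: the remaining case}\label{sec:nonelliptic}

In this section $\gamma\geq2$, so $\sum\mu_x\le2$. Fix a ramification curve $C$ with $\gamma_C>0$. From $KC+C^2\ge2$ and $8C^2\le(KC)^2$ we get
\begin{equation}\label{eq:KC}
KC\geq2,\quad\text{with equality only if } C^2=0 .
\end{equation}
Let $x$ be a singular point of $X$, and put
\[
o=\alpha_X(x),\qquad Z=Z_x,\qquad z=-Z^2,\qquad k=KZ .
\]

\subsection{The contracted curves}

\begin{lemma}\label{lem:Z}
The curve $Z$ is irreducible, with at most one node. We have $\mathrm{div}(f)=Z+H$, where $H$ meets $Z$ transversally at $z$ smooth points. Either $z=k=1$, or else $z=2$, $Z$ is smooth and $\Sigma=\{x\}$.

Moreover there are an integer $m$ and local coordinates $f,g$ at $o$ such that $g$ vanishes to order $m$ along $Z$ and $g/f^m$ is non-constant on $Z$. We have $2\le mz\le d$ and $mk\le6$.
\end{lemma}
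\begin{proof}
If $F'\ne0$, each of the three terms in \eqref{eq:mualg} is positive, so $\mu_x\ge3$. Hence $F=Z$, and $\mu_x\le2$ is the sum of the Milnor numbers of $Z+H$. The points of $Z\cap H$ are not cusps, so they are nodes. There are $HZ=z$ of them. If $z=2$, it follows that $Z$ is smooth and $\Sigma=\{x\}$.

Let $g$ be a second linear coordinate at $o$. If $g-\rho(f)$ vanishes on $jZ$ for some polynomial $\rho$, then so does $df\wedge dg$, that is $R\geq jZ$.

Suppose $z=1$. Then $Z$ has at most one node. As it has no smooth rational component, $H^0(\OO_Z(H))=\CC$. So $g/f$ is constant on $Z$, and $R\geq2Z+C$. By \eqref{eq:KC} we have $k\le3$, and $k$ is odd by adjunction. If $k=3$, then $R=2Z+C$, $KC=2$ and $C^2=(K-2Z)^2=-8$, against \eqref{eq:KC}. So $k=1$, and $Z$ is irreducible because $K$ is ample.

In either case, if $g$ has order $j$ along $Z$ and $g/f^j$ is constant on $Z$, we can raise the order by subtracting a multiple of $f^j$. Since $R\geq jZ$, the process stops at some order $m$, and $mk\le6$ by \eqref{eq:KC}. Now $g/f^m$ is a non-constant section of $\OO_Z(mH)$, so $mz\ge2$. The local degree of $\alpha_X$ at $x$ is $H\cdot\mathrm{div}(g)\geq mz$.
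\end{proof}

\subsection{A bound for the degree}

Let $Q_1$ be the blow-up of $S\times S$ along $Z\times Z$, and let $\Delta\subset Q_1$ be the strict transform of the diagonal. Let $Q$ be the blow-up of $Q_1$ along $\Delta$, with exceptional divisor $E$. Denote by $G$ the preimage of $Z\times Z$ in $Q$, and by $\pi_1,\pi_2\colon Q\to S$ the projections. Both $E$ and $G$ are Cartier divisors.

Let $Y\subset Q$ be the closure of the set of pairs of distinct points in a general fibre of $\alpha$. By double transitivity $Y$ is an \emph{irreducible} surface, and $\pi_1|_Y$ has degree $d-1$.

\begin{lemma}\label{lem:hodge}
For a suitable $b\in\mathbb Q$, the divisor $\Lambda=(E+bG)|_Y$ satisfies
\begin{equation}\label{eq:hodge}
\Lambda^2=mk-z-4+\frac{(k+mz)^2}{z(mz-1)},\qquad (d-1)\Lambda^2\le 8+\frac{k^2}{z}.
\end{equation}
\end{lemma}
\begin{proof}
\emph{Step 1: intersection numbers on $Q$.} Let $u$ be a local equation of $Z$. Near $\Delta$, the fourfold $Q_1$ is the hypersurface $u(y_2)=t\,u(y_1)$ in $S\times S\times\CC$, and $\Delta=\{y_1=y_2,\ t=1\}\cong S$. So the conormal sheaf $\mathcal N$ of $\Delta$ is generated by $\Omega^1_S$ and $dt$, with the single relation $u\,dt=du$. It sits in an exact sequence
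\[
0\to\Omega^1_S\to\mathcal N\to\OO_Z\to0,
\]
whence $c_1(\mathcal N)=K+Z$ and $c_2(\mathcal N)=4+k-z$. If $Z$ is smooth, $\mathcal N=\Omega^1_S(\log Z)$.

We have $E=\PP(\mathcal N)$. This is a $\PP^1$-bundle over $S$, except for a plane over the node of $Z$, if there is one. Since $\mathcal N$ has projective dimension at most $1$ and $\PP(\mathcal N)$ has the expected dimension, the formulas for projective bundles apply. With $\xi=-E|_E$, and for divisors $N,N'$ on $S$, they give
\[
\xi^3=c_1^2-c_2=4+k,\qquad \xi^2N=(K+Z)N,\qquad \xi NN'=NN'.
\]
Moreover $G|_E$ is the pull-back of $Z$. The normal bundle of $Z\times Z$ has $c_1^2-c_2=2z^2-z^2$, so $G^4=-z^2$.

\emph{Step 2: the class of $Y$.} Consider $\alpha\pi_2-\alpha\pi_1\colon Q\to A$. Near the preimage of $0$, its two linear coordinates are functions vanishing on $E+G$. Let $W$ be the intersection of the two residual divisors. Near $G$ we may use instead the generators $f(y_2)-f(y_1)$ and $g(y_2)-g(y_1)$ of the same ideal. Their divisors have the form $E+G+W_f$ and $E+mG+W_g$, with $W_f,W_g$ effective. Let $W'$ be the scheme equal to $W_f\cap W_g$ near $G$, and to $W$ away from $G$.

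We check that $W'\cap(E\cup G)$ has dimension at most $1$. Write $f=u\bar f$ and $g=u^m\bar g$.
\begin{itemize}
\item On $E\setminus G$ the intersection is the projectivized kernel of $d\alpha$. By Lemma \ref{lem:Z}, $d\alpha$ vanishes at finitely many points only.
\item On $E\cap G$, the divisor $W_f$ is cut out by the section $\bar f\,dt+d\bar f$ of $\mathcal N$, which vanishes nowhere on $Z$.
\item A point of $G\setminus E$ consists of $y_1,y_2\in Z$ and a ratio $[t_1:t_2]$. The equations are
\[
t_1\bar f(y_1)=t_2\bar f(y_2),\qquad t_1^m\bar g(y_1)=t_2^m\bar g(y_2).
\]
The first determines $[t_1:t_2]$, unless both points lie on $H$. If neither does, the second says that the non-constant function $g/f^m$ takes the same value at $y_1$ and $y_2$.
\end{itemize}
Hence $W$ and $W'$ are surfaces, and $[W']=[W]-(m-1)[G\cap W_f]$. In any intersection product having $E$ or $G$ as a factor, we may therefore replace $[W']$ by
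\[
(E+G)^2+(m-1)G(E+G)=(E+G)(E+mG).
\]
The components of $W'$ are $Y$, with multiplicity one, and the strict transforms of the products $Z_{x'}\times Z_{x''}$, for singular points $(x',x'')\neq(x,x)$. The latter miss $G$, and they meet $E$ only if $x'=x''$. In that case $\mu_{x'}=1$, so $Z_{x'}$ is a smooth elliptic curve by Lemma \ref{lem:Z}. Then $E$ cuts out the diagonal of $Z_{x'}\times Z_{x'}$, whose self-intersection is $0$. So the extra components do not contribute to the following numbers:
\begin{align*}
E^2Y&=-\xi(\xi-Z)(\xi-mZ)=mk-z-4,\\
EGY&=Z(\xi-Z)(\xi-mZ)=k+mz,\\
G^2Y&=E^2G^2+(m+1)EG^3+mG^4=z-mz^2 .
\end{align*}
Taking $b=(k+mz)/(z(mz-1))$, we obtain the stated value of $\Lambda^2$.

\emph{Step 3: the index theorem.} The divisor $N=K+\frac kzZ$ is nef, with $NZ=0$ and $N^2=NK=8+k^2/z$. On $Y$ we have $(\pi_1^*N)^2=(d-1)N^2$ and $G\cdot\pi_1^*N=0$. Hence
\[
0\le\Lambda\cdot\pi_1^*N\le E\cdot\pi_1^*N\cdot[W']=(K-mZ)N=N^2 .
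\]
The Hodge index theorem on a resolution of $Y$ gives $(d-1)N^2\Lambda^2\le(N^2)^2$.
\end{proof}

\begin{corollary}\label{cor:three}
If $d\ge3$, then $d=3$, $z=k=2$, $m=1$ and $\Lambda^2=4$.
\end{corollary}
\begin{proof}
We use Lemma \ref{lem:Z} and \eqref{eq:hodge}. If $z=k=1$, then $m\geq 2$ and $\Lambda^2=2m-2+\frac4{m-1}\ge6$, while $2\Lambda^2\le9$. So $z=2$ and $k=2g(Z)\geq2$. If $m\ge2$, then $k=2$, $m\in\{2,3\}$ and $d\geq4$. This gives $\Lambda^2\ge4$, while $3\Lambda^2\le10$. So $m=1$ and $\Lambda^2=k^2/2+3k-4$. Now \eqref{eq:hodge} forces $k=2$ and $d=3$.
\end{proof}

\subsection{The exclusion of the last case}

\begin{proposition}\label{prop:nonelliptic}
If $\gamma\ge2$, then $d=2$.
\end{proposition}
\begin{proof}
Suppose not, so that Corollary \ref{cor:three} applies. Then $Z$ is elliptic, and $\bar f,\bar g$ form a basis of $H^0(\OO_Z(-Z))$, so they have no common zero. Near $Z$, therefore, $S$ is a double cover of the blow-up of $A$ at $o$, branched over four discs transversal to the exceptional curve. The third sheet over $o$ is unramified, so $D$ has an ordinary quadruple point at $o$.

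By \eqref{eq:count} we have $e_C=\gamma_C=2$, and all other ramification curves have elliptic image. As $d=3$, each ramification curve maps birationally onto its image, and distinct ones have distinct images.

\emph{Step 1: $R=Z+C$.} The map $H^0(\Omega^1_A)\otimes\OO_S\to\Omega^1_S(\log Z)(-Z)$ has positive rank everywhere, and its determinant has divisor $R-Z$. Its kernel defines a morphism $\tau\colon R-Z\to\PP^1$ extending the Gauss maps.

Suppose that $C_1\neq C$ is a ramification curve, with image $D_1$. It is a smooth elliptic curve contracted by $\tau$. It meets no third ramification curve, since parallel elliptic curves in $A$ are disjoint. The scheme $C\cap C_1$ lies in a fibre of $\tau|_C$, so $CC_1\le2$. Also $\varepsilon:=ZC_1\le1$. From $K=R$ and $KC_1=-C_1^2$ we get $e_{C_1}KC_1=\varepsilon+CC_1\le3$. Thus $KC_1=-C_1^2=1$. The classes
\[
K+Z-\tfrac13\alpha^*D,\qquad C_1+\tfrac\varepsilon2Z-\tfrac13\alpha^*D_1
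\]
are orthogonal to $Z$ and to $\alpha^*H^{1,1}(A)$. As $h^{1,1}(S)=6$, they are linearly dependent. The vanishing of their Gram determinant reads
\[
3(2-\varepsilon)(D^2-30)=2(3+3\varepsilon-DD_1)^2 .
\]
Since $D$ is $2$-divisible, this fails modulo $4$ both for $\varepsilon=0$ and for $\varepsilon=1$. So $D=\alpha(C)$.

\emph{Step 2: $D$ is symmetric.} Recall that $\Sigma=\{x\}$. So a point of $D\setminus\{o\}$ is smooth on $D$ unless $\alpha_X$ is totally ramified over it. In the latter case $X$ is locally given by $w^3+b_1w+b_0=0$, where $b_0,b_1$ vanish at the point and $db_0\neq0$. Then $D=\{4b_1^3+27b_0^2=0\}$ has a double point with a single tangent line.

Let $j$ be the involution of the normalization $\widetilde C$ defined by the Gauss map. The map $\alpha+\alpha\circ j$ factors through $\PP^1$, so it is constant. Thus $D$ is invariant under a reflection of $A$, which must fix the only quadruple point. Taking $o$ as the origin, we find that $-1$ preserves $D$ and induces $j$.

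\emph{Step 3: $-1$ lifts to $X$.} Here we adapt the argument of \cite{Ku99}. Let $X^-$ denote $X$ with the map $-\alpha_X$. The covers $X$ and $X^-$ are analytically isomorphic over a small neighbourhood of each point of $A$. Indeed, at $o$ and at smooth points of $D$, both consist of a trivial sheet and the double cover branched over $D$. At a double point, both are totally ramified. There the local fundamental group of $A\setminus D$ is generated by two meridians, which must act as distinct transpositions, and this determines the cover.

Let $\mathcal X^-$ and $\mathcal X^+$ be the normalizations of $X\times_AX^-$ and $X\times_AX$, and let $\pi$ denote the first projection. Put $\bar C=c(C)$, so that $\bar C^2=(C+2Z)^2=10$. On both surfaces write $\pi^*\bar C=\Gamma+\Gamma'$, where $\Gamma$ is the part sent into $\bar C$ by the second projection. Then $\pi_*\Gamma=2\bar C$, and so $\Gamma^2=20-\Gamma\Gamma'$. The number $\Gamma\Gamma'$ is a sum of local intersection numbers. Hence $\Gamma^2$ has the same value on $\mathcal X^-$ and on $\mathcal X^+$.

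Now $\mathcal X^+$ is the disjoint union of $X$ and a surface $Y_0$ birational to $Y$. On $X$ the divisor $\Gamma$ is $\bar C$. On $Y_0$ it is the push-forward of $\Lambda$ from a resolution of $Y$. A birational push-forward cannot decrease the self-intersection, so $\Gamma^2\geq10+4=14$.

If $\mathcal X^-$ were irreducible, the index theorem would give
\[
14\cdot30\le\Gamma^2\,(\pi^*\bar C)^2\le(\Gamma\cdot\pi^*\bar C)^2=400,
\]
which is false. So some component of $\mathcal X^-$ has degree $1$ over $X$, and $X\cong X^-$ over $A$. In other words $-1$ lifts to an automorphism $\iota$ of $X$. As $\alpha_X$ is not Galois, $\iota^2=1$.

\emph{Step 4: the contradiction.} Since $g(\widetilde C)\ge2$, the involution $j$ has at least six fixed points. So one of them lies over a point $o'\neq o$. The corresponding branch of $D$ is parametrized by odd functions. Hence it has odd multiplicity, and by Step 2 it is smooth. A second branch at $o'$ would have the same tangent line. This is impossible, because a fixed point of $j$ is a whole fibre of the Gauss map.

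So $D$ is smooth at $o'$, with an odd local equation $\delta$. Near the ramification point over $o'$, the surface $X$ is given by $w^2=\delta$. Then $\iota^*w=\pm\sqrt{-1}\,w$, which contradicts $\iota^2=1$.
\end{proof}

Propositions \ref{prop:elliptic} and \ref{prop:nonelliptic}, together with \cite[Main Theorem]{PRR20}, prove part $\boldsymbol{(A)}$.

\section{Surfaces with Albanese map of degree $2$}\label{sec:double}

We now let $K^2$ be arbitrary and assume $d=2$. Then $D$ is reduced, and $X$ is given by $w^2=\delta$, where $\delta\in H^0(A,L^{\otimes2})$ defines $D$.

\subsection{The possible values of $K^2$}

\begin{proposition}\label{prop:values}
We have $K^2\in\{4,6,7,8\}$. If $K^2=7$, then $L^2=4$, the curve $D$ has a triple point $o$ with an infinitely near triple point, and its other singularities are simple. Moreover $\alpha_*\omega_S=\OO_A\oplus(L\otimes\mm_o)$ in this case.
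\end{proposition}
\begin{proof}
Let $\bar S$ be the canonical resolution of $X$, and let the branch curve have multiplicity $2m_i$ or $2m_i+1$ at the $i$-th centre. By \cite[V.22]{BHPV}, as in \cite[\S1]{PRR20},
\[
L^2=2+\sum m_i(m_i-1),\qquad 9\geq K^2\geq K_{\bar S}^2=4+2\sum(m_i-1).
\]
If all $m_i$ equal $1$, the singularities of $D$ are simple and $K^2=4$. Otherwise $X$ is singular and $K^2\geq6$.

If $K^2=9$, then $S$ is a ball quotient and contains no curve of geometric genus at most $1$. The curves over the $i$-th exceptional line have genus at most $m_i-1$. So one centre is an ordinary sextuple point, and all other $m_i$ equal $1$. Blowing up a point of multiplicity at most $3$ produces multiplicities at most $4$, so the sextuple point lies on $A$ itself. Then $K^2=8$, a contradiction.

If $K^2=7$, exactly one $m_i$ equals $2$ and the others equal $1$. So $L^2=4$, and $D$ has exactly one non-simple singularity $o$. If $o$ had multiplicity at least $4$, then $K_{\bar S}$ would be the pull-back of $L-\mathcal E$ from the blow-up of $A$ at $o$, where $\mathcal E$ is the exceptional curve. It would be non-negative on every curve contracted in $A$, so $\bar S$ would be minimal and $K^2=6$. Hence $o$ is a non-simple triple point, which has an infinitely near triple point \cite[II.8]{BHPV}. Finally $\alpha_*\omega_S=\OO_A\oplus(L\otimes\mathcal I)$, for an ideal $\mathcal I$ cosupported at $o$, of colength $\chi(L)-\chi(\OO_S)=1$.
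\end{proof}

\subsection{Surfaces with $K^2=7$: construction}

What follows is a description in coordinates of the surfaces of \cite{Ri18} and \cite{PePi22}. Take $E_1,E_2$ as in the Main Theorem, with origin at $u_i=0$, and let $a_i$ be the $2$-torsion point $u_i=\infty$. Translation by $a_i$ sends $u_i$ to $1/u_i$. Let $\pi\colon E_1\times E_2\to A$ be the quotient by $(a_1,a_2)$, and put
\[
B_1=\pi(E_1\times 0),\qquad B_2=\pi(0\times E_2),\qquad T=\pi(\{u_2=u_1^2\}),\qquad D=B_1+T .
\]

\begin{proposition}\label{prop:construction}
The divisor $D$ is $2$-divisible. For each square root $L$ of $\OO_A(D)$, the minimal resolution of the associated double cover is a minimal surface of general type with $p_g=q=2$, $K^2=7$ and Albanese variety $A$.
\end{proposition}
\begin{proof}
Pulling back by $\pi$, we find $B_1B_2=2$ and $T\equiv B_1+2B_2$. So $D\equiv2(B_1+B_2)$, and $D$ is $2$-divisible because $\Pic^0(A)$ is divisible.

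At the origin $o$ there are local coordinates with $u_1=x^2$ and $u_2=y^2$, in which $D=\{y(y^2-x^4)=0\}$. This point accounts for all of $B_1T=4$. Elsewhere, the curve $u_2=u_1^2$ of $\PP^1\times\PP^1$ is transversal to each branch line of $E_1\times E_2\to\PP^1\times\PP^1$. So the other singularities of $D$ are at worst nodes; there is one precisely when $\lambda_2=2-\lambda_1^2$.

The double cover thus has a simple elliptic singularity of degree $1$, and at most one further node. Its minimal resolution is a minimal surface with $\chi=2-1=1$, $K^2=8-1=7$ and $p_g=1+h^0(L\otimes\mm_o)$.

It remains to show that $o$ is not a base point of $|L|$. Suppose it is. Translation by $a=\pi(a_1,0)$ preserves $B_1$ and $B_2$, hence also $L$, so $a$ is a base point too. The curve $B_2$ is not fixed in $|L|$, since $L-B_2\equiv B_1$ has at most one section. So $L|_{B_2}=\OO(o+a)$. But $D|_{B_2}=3o+a$ is not linearly equivalent to $2o+2a$, a contradiction.

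Hence $p_g=q=2$. The double cover factors through the Albanese map, which is not birational, so the two coincide.
\end{proof}

\subsection{Surfaces with $K^2=7$: classification}

\begin{theorem}\label{thm:seven}
If $d=2$ and $K^2=7$, then $(A,D)$ is one of the pairs of Proposition \ref{prop:construction}.
\end{theorem}
\begin{proof}
Take the point $o$ of Proposition \ref{prop:values} as the origin.

\emph{Step 1: a pencil.} Since $\alpha$ is not finite, $V^1$ is finite by Proposition \ref{prop:monodromy}. If $|L|$ had a fixed curve, $o$ would be a base point of $|L\otimes P|$ for infinitely many $P$, and all of these would lie in $V^1$. So $|L|$ has no fixed curve. In particular
\begin{equation}\label{eq:degree2}
LB\geq2\quad\text{for every elliptic curve }B\subset A,
\end{equation}
since otherwise each translate of $B$ would contain a base point.

By \cite[\S10.1]{BL04}, the pencil $|L|$ has four simple base points. They form an orbit of the group $K(L)\cong(\mathbb Z/2)^2$, whose non-zero elements act projectively on $H^0(L)$ as three pairwise anticommuting involutions. Choose $P\in\Pic^0(A)$ such that $L_0=L\otimes P$ has base locus $K(L)=\{p_0=o,\,p_1,\,p_2,\,p_3\}$. Since $p_g=2$, the bundle $P$ is non-trivial.

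The bundle $(-1)^*L_0$ is a translate of $L_0$ with the same base locus, so it is isomorphic to $L_0$. A member of $|L_0|$ is determined by its tangent line at $o$. Hence every member is symmetric.

\emph{Step 2: a foliation.} We have $h^0(K+P)=2$, so $h^1(S,P^{-1})=1$. Hodge theory for unitary flat bundles provides a non-zero closed form $\eta\in H^0(\Omega^1_S\otimes P)$. It is anti-invariant under the covering involution, because $H^0(\Omega^1_A\otimes P)=0$. So $w\eta$ descends to a section $\vartheta$ of $\Omega_A^1\otimes L_0$.

In linear coordinates $x,y$, write $\vartheta$ as the contraction of $dx\wedge dy$ with a vector field $\mathbf v\in H^0(T_A\otimes L_0)$. Locally, using flat frames for $P$, the equation $d\eta=0$ becomes
\begin{equation}\label{eq:invariant}
\mathbf v(\delta)=2\,\mathrm{Div}(\mathbf v)\,\delta ,
\end{equation}
where $\mathrm{Div}$ is the divergence. In particular $\mathbf v$ is tangent to $D$.

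The two components of $\mathbf v$ are linearly independent. Otherwise we could write $\eta=(s/w)\,dy$ with $s\in H^0(L_0)$, and $s^2/\delta$ would locally be a function of $y$. Since $D$ is reduced, its components would all be parallel, against $D^2>0$.

Thus the components of $\mathbf v$ form a basis of $H^0(L_0)$. So $\mathbf v$ vanishes exactly at the $p_i$, and its linear part $J_i$ at $p_i$, defined up to a scalar, is invertible. Moreover, for $i=1,2,3$, translation by $p_i$ transforms $\mathbf v$ into $M_i\mathbf v$, where the $M_i$ are anticommuting involutions of $T_0A$. So we may take $J_i=M_iJ_0$. Write $J_0=t_0I+t_1M_1+t_2M_2+t_3M_3$. Then $\tr J_i=2t_i$, $\det J_0=t_0^2-t_1^2-t_2^2-t_3^2$, and $\det J_i=-\det J_0$ for $i>0$. We obtain the Baum--Bott relation
\begin{equation}\label{eq:BB}
\sum_{i=0}^3\frac{(\tr J_i)^2}{\det J_i}=4 .
\end{equation}

\emph{Step 3: the linear parts.} By \eqref{eq:invariant}, the leading form of $\delta$ at $p_i$ is an eigenfunction of the linear vector field $J_i$, with eigenvalue $2\tr J_i$. At $o$ this form is the cube of a linear form. So we can choose coordinates, and scale $J_0$, in such a way that the leading form is $y^3$ and $J_0=x\partial_x+2y\partial_y$. The contribution of $o$ to \eqref{eq:BB} is $9/2$. For $i>0$ there are three cases.
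\begin{itemize}
\item If $p_i\notin D$, then $\tr J_i=0$.
\item If $p_i$ is a smooth point of $D$, the eigenvalues of $J_i$ have ratio $-2$, and the contribution is $-1/2$.
\item If $p_i$ is a singular point of $D$, then $X$ has a rational double point over it. Near the exceptional tree, $\eta$ has an anti-invariant primitive $wh$, with $h\in\OO_{A,p_i}$. So $\vartheta=\delta\,dh+\frac12h\,d\delta$, and $d\vartheta=\frac12d\delta\wedge dh$ vanishes at $p_i$. Again $\tr J_i=0$.
\end{itemize}
By \eqref{eq:BB} we may assume that $p_1$ is a smooth point of $D$ and that $t_2=t_3=0$. Then $M_1=\pm\mathrm{diag}(1,-1)$, while $M_2$ and $M_3$ are antidiagonal. Write
\[
\mathbf v=s_1\partial_x+2s_2\partial_y,\qquad s_1=x+\dots,\quad s_2=y+\dots\ \text{ at }o,
\]
and let $\Theta_i=\{s_i=0\}$. Translation by $p_1$ changes the sign of $s_2/s_1$. Translations by $p_2$ and $p_3$ exchange $\Theta_1$ and $\Theta_2$. Call the direction $\partial_x$ horizontal and the direction $\partial_y$ vertical. Then $\Theta_2$ is horizontal at $o,p_1$ and vertical at $p_2,p_3$.

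\emph{Step 4: $D$ and $\Theta_2$ share a component.} At $o$, the curve $\Theta_2$ passes through both triple points of $D$, so the intersection multiplicity is at least $6$.

Now centre the coordinates at $p_1$, where $J_1=x\partial_x-2y\partial_y$. By symmetry, $\Theta_2$ is given there by $y=O(x^3)$. The leading form of $\delta$ is $y$, so $D$ is given by $y=\kappa x^2+O(x^3)$. Along $D$ the slope of $\mathbf v$ is $-2\kappa x+O(x^2)$, and it must equal the slope $2\kappa x+O(x^2)$ of $D$. So $\kappa=0$, and the intersection multiplicity at $p_1$ is at least $3$.

Since $D\Theta_2=8<6+3$, there is a common component $B_1$. The field $\mathbf v$ is horizontal along $B_1$ and tangent to it, so $B_1$ is a horizontal elliptic curve. The zeros of $s_1$ on $B_1$ are simple, and they are base points at which $\Theta_2$ is horizontal. By \eqref{eq:degree2} they are exactly $o$ and $p_1$, and $LB_1=2$.

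The residual curve $\Theta_2-B_1$ has self-intersection $0$ and degree $2$ with respect to $L$. By \eqref{eq:degree2} it is an elliptic curve. It contains $p_2$ and $p_3$, so it is vertical. Let $B_2$ be its translate by $p_2$. Then $B_1B_2=2$, $B_1\cap B_2=\{o,p_1\}$, and
\[
\Theta_2=B_1\cup(B_2+p_2),\qquad \Theta_1=B_2\cup(B_1+p_2).
\]

\emph{Step 5: integration.} Put $E_i=B_i$, and let $a_i\in E_i$ be the point $p_1$. The sum map $\pi\colon E_1\times E_2\to A$ is the quotient by $(a_1,a_2)$. The shape of $\Theta_1$ and $\Theta_2$ shows that $\pi^*(s_2/s_1)=\phi_1(x)/\phi_2(y)$. Here $\phi_i$ is a function on $E_i$ with simple poles at $0$ and $a_i$ only, and it changes sign under translation by $a_i$. As $s_2/s_1$ has leading term $y/x$ at $o$, we may assume that $\phi_1$ and $\phi_2$ both have residue $2$ at $0$.

Let $u_i$ be a function on $E_i$ with divisor $2(0)-2(a_i)$, scaled so that translation by $a_i$ sends it to $1/u_i$. It is unique up to sign, and it puts $E_i$ in the form of the Main Theorem. The form $\phi_1dx-du_1/u_1$ is holomorphic and changes sign under a translation, so it is zero. The same holds on $E_2$. Therefore $\pi^*\vartheta$ is proportional to
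\[
\phi_2\,dy-2\phi_1\,dx=d\log(u_2/u_1^2).
\]
It follows that $u_2/u_1^2$ is constant on each component of $\pi^*D$.

The level sets $0$ and $\infty$ consist of horizontal and vertical curves. The reduced curve $D$ has tangent cone $y^3$ at $o$, so it is not a union of such curves. Hence $\pi^*D$ contains a component of $T_\sigma=\{u_2=\sigma u_1^2\}$, for some $\sigma\in\CC^*$. The curve $T_\sigma$ is irreducible. Indeed, it is the fibre product of two ramified double covers of the $u_1$-line, exactly one of which is ramified over $0$ after normalization.

Since $T_\sigma\equiv\pi^*(B_1+2B_2)\equiv\pi^*(D-B_1)$, we conclude that $T_\sigma=\pi^*(D-B_1)$. Translation by $(a_1,a_2)$ sends $T_\sigma$ to $T_{1/\sigma}$, so $\sigma=\pm1$. Changing the sign of $u_2$ if necessary, we get $\sigma=1$.
\end{proof}

This completes the proof of the Main Theorem.

\section{Concluding remarks}\label{sec:final}

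\begin{remark}
The pairs $(A,D)$ of Theorem \ref{thm:seven} form an irreducible family with two parameters. Those studied in \cite{PePi22} have two moduli, so they are dense in it, and all sixteen square roots are considered there. Hence the locus of surfaces with $p_g=q=2$, $K^2=7$ and $d=2$ in the moduli space is the closure of the three open sets of \cite{PePi22}. It has exactly three irreducible components, each of dimension $2$. The other three values of $K^2$ allowed by Proposition \ref{prop:values} are covered by \cite{CMP14}, \cite{PePol13} and \cite{PRR20}.
\end{remark}

\begin{remark}
A Galois cover of degree at least $3$ never has doubly transitive monodromy. So if $\alpha$ is generically Galois, Proposition \ref{prop:monodromy} shows that either $d=2$ or $S$ is isogenous to a product. The latter surfaces are listed in \cite{Pe11}.
\end{remark}

\begin{corollary}
Every minimal surface of general type with $p_g=q=2$ and $K^2=8$ has a finite \'etale cover whose Albanese map is finite. In particular its universal cover is Stein.
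\end{corollary}
\begin{proof}
If the Albanese image is a curve, it has genus $2$. The Albanese fibration is then locally trivial by \cite[III.18]{BHPV}, so $S$ is isogenous to a product. The first claim is clear for such surfaces, which include those of type $I$, and it is also clear when $\alpha$ is finite. By part $\boldsymbol{(A)}$ only type $II$ remains.

In that case $L^2=6$, and $\alpha$ contracts exactly two elliptic curves $Z_1,Z_2$, to the quadruple points $q_1,q_2$ \cite{PRR20}. We have
\[
\alpha_*\omega_S=\OO_A\oplus(L\otimes\mm_{q_1}\mm_{q_2}),\qquad \alpha_*\omega_S(Z_1)=\OO_A\oplus(L\otimes\mm_{q_2}),
\]
and similarly for $Z_2$. As $V^1$ is finite, $|L|$ has no fixed curve, so it is base point free \cite[\S10.1]{BL04}. The rank $3$ bundle on $\Pic^0(A)$ with fibres $H^0(L\otimes P)$ has $c_1^2=6$ and $c_2=2$. So it cannot surject onto a sum of two numerically trivial line bundles. Hence there is a $P$ for which evaluation at $q_1,q_2$ has rank $1$. This $P$ is non-trivial because $p_g=2$. It is an isolated point of $V^1$, hence torsion \cite{Si93}.

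Now $h^0(K+Z_i+P)=2=h^0(K+P)$, so $H^0(\omega_{Z_i})\to H^1(K+P)$ is injective. Dually, $H^1(S,P^{-1})\to H^1(\OO_{Z_i})$ is onto. Therefore, on the \'etale cover defined by $P$, the Albanese map contracts no lift of $Z_1$ or $Z_2$, and so it is finite.

The second claim follows, since a space finite over $\CC^n$ is Stein, and so is every covering space of a Stein manifold.
\end{proof}

\begin{remark}
For $K^2=8$, the case not covered here is that of a finite Albanese map with doubly transitive monodromy. Our bound on the degree does not apply to it. Without a contracted curve, the computation of Lemma \ref{lem:hodge} gives $E^2Y=c_2-K^2=-4$, and the inequality used there is trivially satisfied.
\end{remark}

\end{document}
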